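\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dom}{\mathcal{P}^+}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Components of $V(\rho)\otimes V(\rho)$]{Components of $V(\rho)\otimes V(\rho)$ and loop modules for affine Kac--Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostant conjectured that $V(\rho)\otimes V(\rho)$ contains $V(\lambda)$ for every dominant integral weight $\lambda\le 2\rho$. Jeralds and Kumar proved this up to a saturation factor for untwisted affine Kac--Moody Lie algebras, and with no such factor for affine $sl_n$. We give a short proof of both statements. One matrix coefficient of an explicit loop module replaces the Virasoro algebra and the analysis of non-compact weight polyhedra.
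\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a semisimple or untwisted affine Kac--Moody Lie algebra over $\C$, and let $V(\lambda)$ be its irreducible representation with dominant integral highest weight $\lambda$. For semisimple $\fg$, the exterior algebra $\bigwedge\fg$ is a sum of copies of $V(\rho)\otimes V(\rho)$ \cite{Kos}. Every component $V(\lambda)$ of this tensor square has $\lambda\le2\rho$, and Kostant predicted the converse.

\begin{conjecture}\label{kostant}
If $\fg$ is semisimple and $\lambda\le 2\rho$ is dominant integral, then $V(\lambda)\subset V(\rho)\otimes V(\rho)$.
\end{conjecture}

Berenstein--Zelevinsky \cite{BZ} proved this for $sl_{n+1}$, and Chiriv\`i--Kumar--Maffei \cite{CKM} proved it in all types up to a saturation factor. Our subject is the affine version, due to Jeralds and Kumar.

\begin{theorem}[{\cite[Theorem 1.3]{JK}}]\label{main}
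Let $\fg$ be an untwisted affine Kac--Moody Lie algebra, and let $\lambda\le 2\rho$ be a dominant integral weight.
\begin{enumerate}
\item If $d$ is a saturation factor of $\fg$, then $V(d\lambda)\subset V(d\rho)\otimes V(d\rho)$.
\item If $\fg=A_n^{(1)}$, then $V(\lambda)\subset V(\rho)\otimes V(\rho)$.
\end{enumerate}
\end{theorem}

The proof in \cite{JK} finds the vertices and the characteristic cone of the affine dominant weight polyhedron. It treats the vertices by the Kac--Moody version of the PRV conjecture, and combines them using the semigroup property of tensor products. It then subtracts multiples of the imaginary root $\delta$ by the Goddard--Kent--Olive (GKO) construction, after a positivity estimate for $L_0$. Part (2) also takes the finite case $sl_{n+1}$ as known. A second route to part (1), suggested in \cite[Remark 5.3]{JK} and carried out more generally by Biswal--Jeralds \cite{BJ}, goes through Ressayre's inequalities for the affine tensor cone \cite{Res}. That route does not give part (2).

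We argue as follows. Subtract from $2\rho-\lambda$ the largest rational multiple of $\delta$ that leaves its coefficients nonnegative. The remainder omits a simple root, so it belongs to a finite-dimensional semisimple subalgebra, where a short induction handles it (Section~\ref{finite}). We then restore the multiple of $\delta$ by writing down one module for the positive part of $\fg$ (Section~\ref{loop}). The same construction serves both parts of the theorem. Apart from the loop realization, the only facts needed about affine representations are the presentation of $V(\lambda)$ and complete reducibility.

The new ingredient is the construction in Proposition~\ref{shift}, whose conclusion was previously obtained by the GKO method. Lemma~\ref{criterion} is a form of the classical multiplicity formula of \cite{PRV}. The weights $\rho+w_S\rho$ behind Section~\ref{finite} are Kostant's vertices \cite[Proposition 13]{BZ}, and convex combinations of them are used in \cite{CKM}, \cite{JK} and \cite{Boy}. As in \cite{JK}, part (2) is reduced to the theorem of Berenstein--Zelevinsky. A reader who accepts that theorem may skip Section~\ref{typeA}. We prove it there by a dimension count, so that neither it nor the saturation theorem \cite{KT} has to be assumed.

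\section{Notation and conventions}

We follow \cite[Chapters 6, 7]{Kac}. From now on $\fg$ is the untwisted affine algebra of a simple Lie algebra $\mathring\fg$ with Cartan subalgebra $\mathring\fh$. It has simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$ for $i\in I=\{0,\dots,l\}$, central element $K$, and basic imaginary root $\delta=\sum a_i\alpha_i$, where all $a_i>0$. We have
\[
[\fg,\fg]/\C K=\mathring\fg\otimes\C[t,t^{-1}].
\]
In this quotient each $e_i$ is a root vector of $\mathring\fg$ times a power of $t$, and the root space of $k\delta$ is $\mathring\fh\otimes t^k$.

Let $\dom$ be the set of dominant integral weights and $\rho$ the sum of the fundamental weights. Put $\mathcal Q^+=\sum\Z_+\alpha_i$, where $\Z_+$ and $\Q_+$ denote the nonnegative integers and rationals. We write $\lambda\le\mu$ if $\mu-\lambda\in\mathcal Q^+$. The $e_i$ generate a subalgebra $\fn$, whose enveloping algebra is graded as $U=\bigoplus_{\gamma\in\mathcal Q^+}U_\gamma$. The same notation is used for semisimple Lie algebras.

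For $j\in I$, the elements $e_i,f_i$ with $i\ne j$ generate a finite-dimensional semisimple subalgebra $\fl_j$, which embeds in the loop algebra. The weight $\rho$ restricts to the Weyl vector of $\fl_j$.

A positive integer $d$ is a \emph{saturation factor} if it has the following property. Whenever $\lambda,\mu,\nu\in\dom$ have $\lambda+\mu-\nu$ in the root lattice and $V(N\nu)\subset V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$, we have $V(d\nu)\subset V(d\lambda)\otimes V(d\mu)$. Such factors exist by \cite{Res}, but we use only the definition.

\section{Highest weight vectors and the semisimple case}\label{finite}

\subsection{A criterion for components}
In this subsection the Lie algebra may be affine or semisimple. We use two standard facts \cite[\S\S10.4, 10.7]{Kac}. First, as a $U$-module, the restricted dual $V(N\rho)^\vee$ is generated by its lowest weight vector $\xi$, with defining relations $e_i^{N+1}\xi=0$. Second, $V(\mu)\otimes V(\nu)$ is completely reducible for $\mu,\nu\in\dom$.

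\begin{lemma}\label{criterion}
Let $N\ge1$.
\begin{enumerate}
\item For $\nu\in\dom$, we have $V(N\rho+\beta)\subset V(N\rho)\otimes V(\nu)$ if and only if $V(\nu)$ has a nonzero vector $u$ of weight $\beta$ with $e_i^{N+1}u=0$ for all $i$.
\item Let $\gamma\in\mathcal Q^+$. Suppose that $M$ is an $\fn$-module and that $m\in M$, $\varphi\in M^*$ satisfy
\[
e_i^{N+1}m=0\ \text{ and }\ \varphi\circ e_i^{N+1}=0\ \text{ for all } i,\qquad \varphi(U_\gamma m)\ne0.
\]
Then $V(2N\rho-\gamma)\subset V(N\rho)\otimes V(N\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $\fn$-invariant vector of weight $N\rho+\beta$ in the tensor product is the same as an $\fn$-map $V(N\rho)^\vee\to V(\nu)$ sending $\xi$ to a vector $u$ of weight $\beta$. By the presentation, the only constraints on $u$ are $e_i^{N+1}u=0$.

(2) The presentation also says that $x\mapsto\xi\circ x$ identifies $U/\sum_i e_i^{N+1}U$ with $V(N\rho)^\vee$. The form $x\mapsto\varphi(xm)$ vanishes on each $e_i^{N+1}U$. Hence there is a nonzero $u\in V(N\rho)$ of weight $N\rho-\gamma$ with $\varphi(xm)=\xi(xu)$ for all $x\in U_\gamma$. For $y\in U_{\gamma-(N+1)\alpha_i}$ we get
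\[
\xi(ye_i^{N+1}u)=\varphi(ye_i^{N+1}m)=0,
\]
so $e_i^{N+1}u=0$. Now apply (1).
\end{proof}

\subsection{Dominant weights below $2\rho$}
In this subsection the Lie algebra is semisimple. For a set $S$ of nodes, let $w_S$ be the longest element of the corresponding parabolic subgroup of the Weyl group. Then $\beta_S:=\rho-w_S\rho$ is the sum of the positive roots supported on $S$. It has support $S$, and $\langle\beta_S,\alpha_i^\vee\rangle=2$ for $i\in S$.

\begin{lemma}\label{convex}
Let $\gamma\in\sum\Q_+\alpha_i$ satisfy $\langle\gamma,\alpha_i^\vee\rangle\le2$ for all $i$. Then $\gamma$ is a rational convex combination of the $\beta_S$.
\end{lemma}

\begin{proof}
We prove a slightly stronger claim by induction on the support $S$ of $\gamma$. If $c\in\Q_+$ and $\langle\gamma,\alpha_i^\vee\rangle\le2c$ for $i\in S$, then $\gamma=\sum_T c_T\beta_T$ with $c_T\in\Q_+$ and $\sum c_T=c$.

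For $S=\varnothing$, use $\beta_\varnothing=0$. Otherwise let $b$ be the largest number for which $\gamma-b\beta_S$ has nonnegative coefficients. The element $c\beta_S-\gamma$ is supported in $S$ and pairs nonnegatively with $\alpha_i^\vee$ for $i\in S$. Its coefficients are therefore nonnegative, because inverse Cartan matrices of finite type have nonnegative entries. Thus $b\le c$. Since $\gamma-b\beta_S$ has smaller support, the induction hypothesis applies to it with $c-b$ in place of $c$.
\end{proof}

\begin{proposition}\label{semisimple}
For $\gamma$ as in Lemma~\ref{convex} and all sufficiently divisible $N\ge1$, we have $V(2N\rho-N\gamma)\subset V(N\rho)\otimes V(N\rho)$.
\end{proposition}

\begin{proof}
Write $N\gamma=\beta_{S_1}+\dots+\beta_{S_N}$, and let $u_r\in V(\rho)$ be an extremal vector of weight $w_{S_r}\rho$. Since $\langle w_S\rho,\alpha_i^\vee\rangle\ge-1$ for all $S$ and $i$, we have $e_i^2u_r=0$. The lowest weight vector $\xi\in V(\rho)^*$ satisfies $\xi\circ e_i^2=0$. Take
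\[
M=V(\rho)^{\otimes N},\qquad m=u_1\otimes\dots\otimes u_N,\qquad \varphi=\xi^{\otimes N}.
\]
By the Leibniz rule, $e_i^{N+1}$ kills both $m$ and $\varphi$. For $x\in\fn$ we have
\[
\varphi(\exp(x)m)=\prod_r\xi(\exp(x)u_r).
\]
Each factor is a nonzero polynomial in $x$, because $\xi(Uu_r)\neq0$ and $U$ is spanned by powers of elements of $\fn$. So $\varphi(Um)\ne0$. For reasons of weight only $U_{N\gamma}$ contributes, and Lemma~\ref{criterion}(2) applies.
\end{proof}

\section{Tensor products and loop modules}\label{loop}

We return to the affine algebra $\fg$. Fix $j\in I$, put $\fl=\fl_j$, and write $V_\fl(\mu)$ for the irreducible $\fl$-modules.

\begin{proposition}\label{shift}
Let $\gamma\in\sum_{i\ne j}\Z_+\alpha_i$ and $N\ge1$ satisfy
\[
V_\fl(2N\rho-\gamma)\subset V_\fl(N\rho)\otimes V_\fl(N\rho).
\]
Assume that $N\ge3$ or that $\fg=A_n^{(1)}$. Then
\[
V(2N\rho-\gamma-k\delta)\subset V(N\rho)\otimes V(N\rho)\qquad\text{for all }k\in\Z_+.
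\]
\end{proposition}

\begin{proof}
Put $V=V_\fl(N\rho)$, and let $\xi\in V^*$ be the lowest weight vector. By Lemma~\ref{criterion}(1) for $\fl$, there is a nonzero $u\in V$ of weight $N\rho-\gamma$ with $e_i^{N+1}u=0$ for $i\ne j$. Choose $y\in U_\gamma$ with $\xi(yu)=1$. Note that $y$ does not involve $e_j$.

Let $x\mapsto\bar x$ be the homomorphism $\fn\to\fn\cap\fl$ that kills the root spaces whose roots involve $\alpha_j$ and fixes the others. It makes $V$ an $\fn$-module, and Lemma~\ref{criterion}(2) applied to $(V,u,\xi)$ settles the case $k=0$.

Now let $k\ge1$. Let $E$ be the defining representation of $\mathring\fg$ if $\fg=A_n^{(1)}$, and the adjoint representation otherwise. The square of a root vector acts by zero on $E$ in the first case, and its fourth power does so in the second. Thus $\fn$ and $\fl$ embed in the associative algebra
\[
A=\End(E)\otimes\C[t,t^{-1}],\qquad\text{and}\qquad e_j^{N+1}=0\ \text{ in }A.
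\]
Under the commutator action, $A$ is a completely reducible $\fl$-module. Indeed, grading $A$ by the coefficient of $\alpha_j$ in its weights splits it into finite-dimensional $\fl$-submodules. Hence the injective $\fl$-map $x\mapsto t^kx$ from $\fl$ to $A$ has an $\fl$-equivariant left inverse $\sigma\colon A\to\fl$.

Let $\fn$ act on $M=A\otimes V$ by
\[
x\cdot(a\otimes v)=(xa-a\bar x)\otimes v+a\otimes\bar xv,
\]
which is a sum of three commuting actions. Set
\[
m=1\otimes u,\qquad\varphi(a\otimes v)=\xi\bigl(\sigma(a)v\bigr).
\]
We check the hypotheses of Lemma~\ref{criterion}(2) for the degree $\gamma+k\delta$.

If $i\ne j$, then $\bar e_i=e_i$, so $e_i$ commutes with the two maps $v\mapsto1\otimes v$ and $a\otimes v\mapsto\sigma(a)v$. Therefore $e_i^{N+1}m=0$ and $\varphi\circ e_i^{N+1}=0$. For $i=j$ we have $e_j\cdot(a\otimes v)=e_ja\otimes v$, so $e_j^{N+1}$ vanishes on all of $M$.

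Finally, let $h$ be a simple coroot of $\fl$. Its image in the loop algebra lies in $\mathring\fh$, so $z=t^kh$ is an element of $\fn$ of degree $k\delta$, and $\bar z=0$. Then $zy\in U_{\gamma+k\delta}$, and since $yu$ has weight $N\rho$,
\[
\varphi(zy\cdot m)=\varphi(t^kh\otimes yu)=\xi(h\,yu)=N\ne0.\qedhere
\]
\end{proof}

\section{Components of $V(d\rho)\otimes V(d\rho)$}

Let $\lambda\in\dom$ with $2\rho-\lambda=\sum c_i\alpha_i\in\mathcal Q^+$. Let $s$ be the least of the ratios $c_i/a_i$, attained at $i=j$. Since $\delta$ vanishes on the coroots and $\lambda$ is dominant,
\begin{equation}\label{split}
2\rho-\lambda=\gamma+s\delta,\qquad\gamma\in\sum_{i\ne j}\Q_+\alpha_i,\qquad\langle\gamma,\alpha_i^\vee\rangle\le2\ \text{ for all } i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Choose $N\ge3$ so divisible that $Ns\in\Z$ and Proposition~\ref{semisimple} holds for $\fl_j$ and $\gamma$. Proposition~\ref{shift}, applied to $N\gamma$ with $k=Ns$, gives $V(N\lambda)\subset V(N\rho)\otimes V(N\rho)$. By the definition of a saturation factor, $V(d\lambda)\subset V(d\rho)\otimes V(d\rho)$.
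\end{proof}

\section{The case $\fg=A_n^{(1)}$}

Here we need Proposition~\ref{semisimple} with $N=1$ in type $A$.

\begin{proposition}[{\cite[Theorem 6]{BZ}}]\label{BZ}
Conjecture~\ref{kostant} holds for $sl_r$, $r\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
All the $a_i$ equal $1$, so $s$ and $\gamma$ in \eqref{split} are integral. Also $\fl_j\cong sl_{n+1}$, and $2\rho-\gamma$ is dominant for $\fl_j$. By Proposition~\ref{BZ}, the hypothesis of Proposition~\ref{shift} holds with $N=1$. Take $k=s$.
\end{proof}

\subsection{A proof of Proposition~\ref{BZ}}\label{typeA}
We obtain an invariant from a pair of transversal spaces of matrices, an idea used by Belkale \cite{Bel}. Transversality will follow from the next bound. It comes from the usual diagonal degeneration of minors \cite{Stu}; compare \cite{GR} for Ferrers diagrams.

\begin{lemma}\label{rank}
Let $Z$ be a set of positions in a matrix. The matrices of rank at most $p$ supported on $Z$ form a variety of dimension at most $\sum_D\min(p,|Z\cap D|)$, where $D$ runs over the diagonals. The same bound holds with antidiagonals.
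\end{lemma}

\begin{proof}
Use the lexicographic monomial order, with the variables listed row by row. The product of any $p+1$ variables in $Z\cap D$ is the leading monomial of a minor of size $p+1$. These monomials cut out a variety of the stated dimension, and passing to the initial ideal preserves dimension. For antidiagonals, reverse the order of the columns.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{BZ}]
Let $\lambda=2\rho-\gamma$ be dominant, with $\gamma\in\mathcal Q^+$. Represent $\rho$ by $(r-1,\dots,1,0)$ and the roots by vectors with sum zero. Then $\lambda$ is a partition of $r(r-1)$ with $\lambda_1\le2r-2$. By Lemma~\ref{convex}, $b=\lambda-\rho=\rho-\gamma$ is a convex combination of permutations of $\rho$. So all $b_i\ge0$, and any $p$ of the $b_i$ have sum at most
\[
\tau_p=(r-1)+\dots+(r-p)=\tfrac12\,p(2r-1-p).
\]

Let $X$ be the space of $r\times(2r-2)$ matrices. Let $T\subset X$ be spanned by the matrix units at positions $(i,q)$ with $q\le\lambda_i$, and $H\subset X$ by those with $i\le q\le i+r-2$. Both subspaces have dimension $r(r-1)=\frac12\dim X$.

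\emph{Transversality.} For $1\le p\le r$, let $O_p\subset X$ be the set of matrices of rank $p$. It is a single orbit of $GL_r\times GL_{2r-2}$, of dimension
\[
p(3r-2-p)=p(r-1)+2\tau_p.
\]
The support of $H$ consists of $r-1$ diagonals, so $\dim(H\cap O_p)\le p(r-1)$ by Lemma~\ref{rank}.

For $T$ we use antidiagonals. The first $r-1$ of them contribute at most $\sum_{c=1}^{r-1}\min(p,c)=\tau_p$. For $c\ge1$, the antidiagonal $i+q=r+c$ meets the support of $T$ in the rows with $b_i\ge c$. These antidiagonals together contribute the sum of the $p$ largest $b_i$, which is at most $\tau_p$. Hence $\dim(T\cap O_p)\le2\tau_p$.

By Kleiman's theorem \cite{Kle}, a general translate of a subvariety of a homogeneous space meets a given subvariety in the expected dimension, or not at all. So $H\cap gTg'\cap O_p$ is finite for general $(g,g')\in GL_r\times GL_{2r-2}$. It is stable under nonzero scalars, so it is empty. As this holds for every $p$, we have $H\cap gTg'=0$. After rescaling we may take $g\in SL_r$.

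\emph{The invariant.} The group $SL_r$ acts on $X$ by left multiplication, and it preserves the wedge pairing on $Y=\bigwedge^{r(r-1)}X$. Let $v,\eta\in Y$ span the top exterior powers of $Tg'$ and $H$. Since $Tg'$ is stable under upper triangular matrices, $v$ is a highest weight vector of weight $\lambda$, and it generates a copy of $V(\lambda)$. Transversality says that $\eta\wedge gv\ne0$. Thus pairing with $\eta$ defines a nonzero element $u\in V(\lambda)^*$.

All rows of $H$ have the same length, so $\eta$ has weight zero for $sl_r$. The operator $e_i$ sends a matrix unit in row $i+1$ to the one directly above it, and kills the other matrix units. It therefore maps all but one of the matrix units of $H$ into $H$. It follows that $\exp(ce_i)\eta$ has degree at most one in $c$, that is, $e_i^2\eta=0$.

So $u$ has weight zero and $e_i^2u=0$ for all $i$. Lemma~\ref{criterion}(1) gives $V(\rho)\subset V(\rho)\otimes V(\lambda)^*$. Since $V(\rho)$ is self-dual, this means that $V(\lambda)\subset V(\rho)\otimes V(\rho)$.
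\end{proof}

\end{document}
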